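\documentclass[onecolumn,pre,fleqn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A random fiber bundle with infinitely many discontinuities in the threshold distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the avalanche size distribution (ASD) of a bundle of $N$ fibers with global load sharing whose thresholds are uniform on any finite or countable union of intervals. For finitely many gaps, Divakaran and Dutta found the mean-field exponents $\beta=\gamma=1/2$ and the avalanche exponent $\xi=5/2$. We prove that the $5/2$ law holds if and only if the support of the thresholds has a positive density just below the critical point. With infinitely many gaps universality is lost: $\beta$ takes every value in $[1/2,\infty)$, while $\gamma=\min(1,\beta)$ and $\xi=2+\max(1,\beta)/2$. For gaps and classes that shrink as power laws we derive the exact finite-size scaling function of the cumulative ASD whenever $\beta>1/2$. Its cutoff exponent varies continuously and is smaller than $2/3$. For $\beta>1$ we also find the largest avalanche, with its logarithmic correction and its constant. Our starting point is a law of large numbers valid for every threshold distribution, which also gives the complete list of ASDs that the model can produce.
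\end{abstract}
\maketitle

\section{Introduction}

How much do the small failures that precede a fracture reveal about the material? Can mixing components of different strengths change their statistics, or is the outcome always the same power law? Such questions matter whenever acoustic precursors are used to judge how close a sample is to breaking, and the random fiber bundle model is one of the few settings in which they can be answered exactly \cite{daniels,rmp,sarkar}.

The model consists of $N$ parallel fibers with independent random thresholds. A fiber breaks when its stress reaches its threshold, and under global load sharing (GLS) all survivors carry the same stress. The load is raised slowly. The fibers that break at one value of the load form an avalanche, and $D(\Delta)$ denotes the number of avalanches of size $\Delta$.

Hemmer and Hansen \cite{hh} expressed the mean of $D(\Delta)$ as an integral over the thresholds. They obtained $D\propto N\Delta^{-\xi}$ with $\xi=5/2$ when the mean load curve has a single parabolic maximum. The order parameter and susceptibility exponents are then $\beta=\gamma=1/2$ \cite{dynamic}, and the critical region contains of order $N^{2/3}$ fibers \cite{skyrme}. Several exceptions are known. Kloster, Hansen and Hemmer \cite{khh} found exponential cutoffs for load curves without a maximum. Pradhan, Hansen and Hemmer \cite{phh} found a crossover to $\xi=3/2$ when the weakest threshold approaches the critical one, and similar crossovers occur at high disorder \cite{high}. Hidalgo \emph{et al.} \cite{hidalgo} obtained $\xi=9/4$ at an inflection point of the load curve.

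Divakaran and Dutta considered a uniform distribution interrupted by one gap \cite{dd07}, and then by $n$ gaps lying below the threshold $1/2$ \cite{dd08}. They concluded that $\beta$, $\gamma$ and $\xi$ do not depend on $n$, and that the weaker classes of fibers only add exponentially decaying terms to the ASD.

Here we remove the restrictions on the number and the position of the gaps and find exactly when this universality holds. Gaps that accumulate at the critical point produce a continuous family of exponents and a new finite-size scaling, although all classes are still uniform with a common density. Section II defines the model and solves its recursive dynamics. Section III treats the ASD, first for $N\to\infty$ and then for finite bundles. Section IV collects the conclusions.

We write $\simeq$ when a ratio tends to one, $\asymp$ when it stays between positive constants, and $\langle\cdot\rangle$ for an average. The positive constants $c$ and $C$ may change from line to line.

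\section{The model and the recursive dynamics}

Let $S\subset[0,1]$ be a finite or countable union of intervals, called classes, with total length $|S|>0$. The thresholds have density $\rho_0=1/|S|$ on $S$ and zero elsewhere. Their distribution function satisfies $1-P(x)=\rho_0\ell(x)$, where $\ell(x)=|S\cap[x,1]|$. Inside a class, a failure at stress $x$ directly causes on average
\be
a(x)=\frac{x\rho_0}{1-P(x)}=\frac{x}{\ell(x)}
\ee
further failures. The function $x/\ell(x)$ is strictly increasing and equals one at a unique point $x_*\le1/2$. The geometry of $S$ enters our results through
\be
\lambda(s)=|S\cap[x_*-s,x_*]|,\qquad
1-a(x_*-s)=\frac{s+\lambda(s)}{x_*+\lambda(s)} .
\label{lambda}
\ee
The mean load per fiber, $\rho_0x\ell(x)$, has slope $\rho_0(\ell-x)$ in a class and $\rho_0\ell$ in a gap. It is therefore strictly increasing on $[0,x_*]$.

Our main example is the \emph{power-law family}. Choose $0=\sigma_0<\sigma_1<\cdots$ increasing to $x_*\le1/2$. The weak classes are $[\sigma_{2i-2},\sigma_{2i-1}]$, $i\ge1$, and there is one strongest class $[1-x_*,1]$. The widths and the gaps obey
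\be
w_i=\sigma_{2i-1}-\sigma_{2i-2}\simeq Wi^{-1-p},\qquad
g_i=\sigma_{2i}-\sigma_{2i-1}\simeq Gi^{-1-\alpha},
\label{family}
\ee
with $W,G,p,\alpha>0$. For $x_*=1/2$ this is the model of Ref.~\cite{dd08} with $n=\infty$. By Eq.~(\ref{lambda}),
\be
\eps_i:=1-a(\sigma_{2i-1})\simeq\eps_0\,i^{-\nu},\qquad
\nu=\min(p,\alpha),\qquad
\eps_0=\frac1{x_*}\lim_{i\to\infty}i^\nu\sum_{j\ge i}(2w_j+g_j).
\label{epsi}
\ee
Throughout class $i$ we have $\eps_i\le1-a\le C\eps_i$, and $1-a\simeq\eps_i$ as $i\to\infty$.

For the rest of this section assume, as in Ref.~\cite{dd08}, that $[1/2,1]\subset S$. Then $x_*=1/2$ is the failure point and the critical stress is $\sigma_c=\rho_0/4$. Under an applied stress $\sigma<\sigma_c$ the surviving fraction follows $U_{t+1}=1-P(\sigma/U_t)$ with $U_0=1$ \cite{dynamic}. The map is monotone, so the redistributed stress $\sigma/U_t$ increases to the smallest root $x=1/2-s$ of $\rho_0x\ell(x)=\sigma$. The fixed point is $U^*=\rho_0\ell(x)$. For the order parameter $O=U^*-\rho_0/2$ and the susceptibility $\chi=-dU^*/d\sigma$ this gives
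\be
O=\rho_0\lambda(s),\qquad
\sigma_c-\sigma=\rho_0\Big[\frac{s-\lambda(s)}2+s\lambda(s)\Big],\qquad
\chi=\frac1{s+\lambda(s)} .
\label{fixed}
\ee
The last formula holds when $x$ lies inside a class. In a gap no fiber breaks and $\chi=0$.

Suppose that $O=(\sigma_c-\sigma)^{\beta+o(1)}$, and define $\gamma$ by $\chi=(\sigma_c-\sigma)^{-\gamma+o(1)}$ inside the classes. Since $\lambda\le s$, Eq.~(\ref{fixed}) gives $\sigma_c-\sigma\ge\rho_0\lambda^2$ and $1/\chi\asymp s\asymp(\sigma_c-\sigma)+O$. Hence
\be
\beta\ge\tfrac12,\qquad \gamma=\min(1,\beta),\qquad
\lambda(s)=s^{\max(1,\beta)+o(1)} .
\label{exponents}
\ee
In class $i$ of the power-law family, $\lambda\asymp i^{-p}$ and $s-\lambda\asymp i^{-\alpha}$, so $\sigma_c-\sigma\asymp i^{-\min(\alpha,2p)}$. Thus
\be
\beta=\max(1/2,\,p/\alpha),
\ee
and every value allowed by Eq.~(\ref{exponents}) occurs.

\section{Avalanche size distribution}

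The table lists the exponents of the power-law family. The columns $\beta$ and $\gamma$ refer to $x_*=1/2$. The last two columns are derived in this section for every $x_*$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Regime & $\beta$ & $\gamma$ & $\xi$ & cutoff $\Delta_*$\\\hline
$p/\alpha\le1/2$ & $1/2$ & $1/2$ & $5/2$ & not treated\\\hline
$1/2<p/\alpha\le1$ & $p/\alpha$ & $p/\alpha$ & $5/2$ & $N^{2p/(1+3p)}$\\\hline
$p/\alpha>1$ & $p/\alpha$ & $1$ & $2+p/(2\alpha)$ & $N^{2\alpha/(1+p+2\alpha)}$\\\hline
\end{tabular}
\end{center}

We use three classical facts about a Poisson process of rate $a$, with points $0<t_1<t_2<\cdots$ and counting function $\Pi(t)$. The first is the ballot theorem \cite{takacs},
\be
\pi_a(t):=\Prob(t_j>j\text{ whenever }t_j\le t)=\big\langle(1-\Pi(t)/t)_+\big\rangle .
\label{ballot}
\ee
It gives $\pi_a(\infty)=(1-a)_+$, and $\pi_a(t)\le1-a+t^{-1/2}$ for $a\le1$. Second, for $a<1$ the variable $B=\min\{j:t_j>j\}$ has the Borel distribution \cite{takacs}
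\be
b_a(\Delta)=\frac{(a\Delta)^{\Delta-1}e^{-a\Delta}}{\Delta!}
=\frac{\Delta^{\Delta-1}e^{-\Delta}}{\Delta!}\,\frac{e^{-\Delta I(a)}}{a}
\le C\Delta^{-3/2}e^{-(\Delta-1)(1-a)^2/2},
\label{borel}
\ee
with mean $1/(1-a)$. Here $I(a)=a-1-\ln a\ge(1-a)^2/2$. Third, for $a<1$ the process $\exp[(1-a)(\Pi(t)-t)]$ is a supermartingale, so
\be
\Prob\big(\sup_t[\Pi(t)-t]\ge g\big)\le e^{-(1-a)g}.
\label{lundberg}
\ee
The idea of writing the ASD as a ballot factor times a Borel factor comes from Refs.~\cite{hh,khh}. A related branching approximation is used for cascading failures \cite{dobson}.

\subsection{An arbitrary threshold distribution}

We first need the formula of Hemmer and Hansen without regularity assumptions. Let $P$ be any distribution on $(0,\infty)$ and let $q(u)=\inf\{x:P(x)\ge u\}$. Give the fibers independent labels, uniform on $(0,1)$, and let the fiber with label $u$ have threshold $q(u)$. If $u$ is the $k$-th smallest label, assign to this fiber the load $(N+1-k)q(u)$. A fiber \emph{triggers} an avalanche if its load exceeds all earlier ones, and the avalanche lasts until the next trigger.

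Being monotone, $q$ has a finite derivative at almost every $u$. At such points define
\be
f(u)=(1-u)q(u),\qquad a(u)=\frac{q(u)}{(1-u)q'(u)}\in(0,\infty].
\ee
Let $R$ be the set of $u$ with $a(u)<1$ and $f(v)\le f(u)$ for all $v<u$. We claim that \emph{for every $P$ and every $\Delta$, as $N\to\infty$,}
\be
\frac{D(\Delta)}N\to d(\Delta)=\int_R[1-a(u)]\,b_{a(u)}(\Delta)\,du
\qquad\text{\emph{in mean square.}}
\label{lln}
\ee

To prove this, tag a fiber with label $u$. The mean of $D(\Delta)/N$ is the integral over $u$ of the probability that the tagged fiber triggers an avalanche of size $\Delta$. By bounded convergence it is enough to find the limit of this probability for almost every $u$.

Let $M$ be the number of labels $\ge u$, and let $u_{\pm j}$ be the $j$-th label above or below $u$. The corresponding loads are $F_{\pm j}=(M\mp j)q(u_{\pm j})$, with $F_0=Mq(u)$. We have $M/N\to1-u$, and the points $N|u_{\pm j}-u|$ converge to two independent Poisson processes of unit rate. Differentiability at the single point $u$ then gives
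\be
F_0-F_{-j}\to q(u)(t_j-j),\qquad F_j-F_0\to q(u)(t_j'-j),
\label{local}
\ee
jointly in law for any finite set of $j$. Here $(t_j)$ and $(t'_j)$ are independent Poisson processes of rate $a=a(u)$, with $t_j=t_j'=0$ if $a=\infty$.

If $a\ge1$, Eqs.~(\ref{ballot}) and (\ref{local}) show that the probability of triggering tends to zero. The same holds if $f(v)>f(u)$ for some $v<u$. Indeed, the first label above $v$ then has load at least $N[f(v)-o(1)]$, while $F_0=N[f(u)+o(1)]$.

Now let $u\in R$, so that $f'(u)=q(u)(1/a-1)>0$. If $\sup_{v\le u-\delta}f(v)=f(u)$ for some $\delta>0$, then $u$ is the right end of a maximal interval on which the running supremum of $f$ is constant. There are only countably many such points, and we discard them. The empirical distribution of the labels converges uniformly, and $q$ is bounded on $(0,u]$. Hence, for each $\delta>0$, all labels below $u-\delta$ have loads smaller than $F_0$ with probability tending to one.

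Choose $a<a_1<a_2<1$, and then $\delta$ so small that
\[
q(u)-q(v)\ge \frac{q(u)(u-v)}{(1-u)a_1}\qquad\text{for }u-\delta\le v\le u .
\]
With probability tending to one, $M\ge N(1-u)a_1/a_2$. On this event, $F_{-j}\ge F_0$ with $u_{-j}\ge u-\delta$ forces $N(u-u_{-j})\le a_2j$. By the Chernoff bound for a binomial variable, this has probability at most $e^{-jI(a_2)}$. The conditions with $j>L$ can therefore be dropped at a cost $\sum_{j>L}e^{-jI(a_2)}+o(1)$. We apply Eq.~(\ref{local}) to the remaining conditions and let $L\to\infty$. The limit is $\pi_a(\infty)b_a(\Delta)$, which proves $\langle D\rangle/N\to d$.

Finally, tag two fibers with different labels. The same truncations apply, and the limiting Poisson processes around the two labels are independent. Thus $\langle D^2\rangle/N^2\to d^2$, and Eq.~(\ref{lln}) follows.

\subsection{The possible distributions and their tails}

Equation (\ref{lln}) leads to a complete classification. \emph{A sequence $d$ is the limiting ASD of some threshold distribution if and only if}
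\be
d(\Delta)=\int(1-a)\,b_a(\Delta)\,\mu(da)
\label{mixture}
\ee
\emph{for a measure $\mu$ on $(0,1)$ of mass at most one. The measure $\mu$ is determined by $d$.}

For necessity, take $\mu$ to be the image under $a(u)$ of Lebesgue measure on $R$. Conversely, let $\mu$ have mass $m$. Let $a(u)$ be the nondecreasing function that carries Lebesgue measure on $(0,m)$ to $\mu$, put $a(u)=2$ for $u\ge m$, and set
\[
\ln q(u)=\int_{1/2}^u\frac{dv}{(1-v)a(v)} .
\]
Then $f$ increases on $(0,m)$ and decreases afterwards, so Eq.~(\ref{lln}) gives Eq.~(\ref{mixture}). For uniqueness, note that $r=ae^{1-a}$ is a bijection of $(0,1)$ and that $\Delta!\,e^\Delta\Delta^{1-\Delta}d(\Delta)=\int r^{\Delta-1}(1-a)e^{1-a}\mu(da)$. A finite measure on a bounded interval is determined by its moments.

The tail of $d$ is governed by $V(\eps)=\mu([1-\eps,1))$. Recall that a function is regularly varying if it is a power, whose exponent is called the index, times a slowly varying factor. \emph{For $\theta>0$, $d$ is regularly varying with index $-2-\theta/2$ if and only if $V$ is regularly varying at zero with index $\theta$. In that case}
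\be
d(\Delta)\simeq A_\theta\,\Delta^{-2}\,V(\Delta^{-1/2}),\qquad
A_\theta=\frac{\theta\,2^{(\theta-1)/2}}{\sqrt{2\pi}}\,\Gamma\Big(\frac{1+\theta}2\Big).
\label{tauber}
\ee
Indeed, by Eq.~(\ref{borel}) and Stirling's formula,
\be
d(\Delta)\simeq\frac{\Lambda(\Delta)}{\sqrt{2\pi}\,\Delta^{3/2}},\qquad
\Lambda(\Delta)=\int\frac{1-a}a\,e^{-\Delta I(a)}\mu(da).
\label{laplace}
\ee
This is a Laplace transform in the variable $I$. As $\eps\to0$ we have $I(1-\eps)\simeq\eps^2/2$, and the mass below $I(1-\eps)$ is asymptotic to $H(\eps)=\int_0^\eps t\,dV(t)$. By Karamata's Tauberian theorem \cite{feller}, $\Lambda$ has index $-(1+\theta)/2$ if and only if $H$ has index $1+\theta$, and then $\Lambda(\Delta)\simeq\Gamma(\frac{3+\theta}2)H(\sqrt{2/\Delta})$. Integer values of $\Delta$ suffice because $\Lambda$ is monotone. The identities
\[
H(\eps)=\eps V(\eps)-\int_0^\eps V(t)\,dt,\qquad
V(\eps)=\frac{H(\eps)}\eps+\int_0^\eps\frac{H(t)}{t^2}\,dt
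\]
show that $H$ has index $1+\theta$ exactly when $V$ has index $\theta$, with $H\simeq\theta\eps V/(1+\theta)$. This proves Eq.~(\ref{tauber}).

The bound in Eq.~(\ref{borel}) and bounded convergence give $\Delta^2d(\Delta)\to0$ for every $\mu$. The pure power laws available under GLS are therefore exactly those with $\xi>2$.

We now return to thresholds uniform on $S$. By Section II, $R$ corresponds to $S\cap[0,x_*)$, so
\be
V(\eps)=\rho_0\lambda(s)\qquad\text{at}\qquad \eps=\frac{s+\lambda(s)}{x_*+\lambda(s)} .
\label{V}
\ee
The ratio $V(\eps)/\eps$ has a positive limit exactly when $\lambda(s)/s$ has one. Equation (\ref{tauber}) thus gives the criterion for universality: \emph{$\Delta^{5/2}d(\Delta)$ has a positive limit if and only if $\kappa=\lim_{s\to0}\lambda(s)/s$ exists and is positive, and then}
\be
d(\Delta)\simeq\frac{\rho_0x_*}{\sqrt{2\pi}}\,\frac{\kappa}{1+\kappa}\,\Delta^{-5/2}.
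\label{criterion}
\ee

If we only know that $V(\eps)=\eps^{\theta+o(1)}$, we still have $d(\Delta)=\Delta^{-2-\theta/2+o(1)}$. For the upper bound, split the integral (\ref{laplace}) at $1-a=\Delta^{-1/2+\delta}$. For the lower bound, keep only $\Delta^{-1/2-\delta}<1-a\le\Delta^{-1/2}$. Then let $\delta\to0$. Since $\eps\asymp s$ in Eq.~(\ref{V}), we conclude from Eq.~(\ref{exponents}) that
\be
\xi=2+\tfrac12\max(1,\beta)
\label{relation}
\ee
for every $S\supset[1/2,1]$ for which $\beta$ exists. In the power-law family, Eqs.~(\ref{family}) and (\ref{epsi}) give $V(\eps)\simeq(\rho_0W/p)(\eps/\eps_0)^\theta$, and hence the sharper result
\be
d(\Delta)\simeq\frac{\rho_0WA_\theta}{p\,\eps_0^{\theta}}\,\Delta^{-2-\theta/2},
\qquad \theta=\frac p\nu=\max\Big(1,\frac p\alpha\Big).
\label{power}
\ee

These formulas explain the findings of Ref.~\cite{dd08}. With finitely many gaps, either $\lambda(s)=s$ or $\lambda(s)=0$ for small $s$. The first case gives the $5/2$ law with $\kappa=1$, and the second gives exponential decay. The critical distribution of Ref.~\cite{dd08}, whose last gap ends at $1/2$, belongs to the second case. Its $\Delta^{-3/2}$ tail therefore has no weight of order $N$, in line with the $N^{1/3}$ scaling reported in Ref.~\cite{phh}.

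The new exponents also appear at large finite $n$. Take $p>\alpha$ and delete the weak classes with $i>n$. This replaces $\lambda$ by $(\lambda-\sum_{i>n}w_i)_+$. The new $V$ is at most $C\eps^\theta$ and is asymptotically unchanged for $n^{-\alpha}\ll\eps\ll1$. By dominated convergence in Eq.~(\ref{laplace}), Eq.~(\ref{power}) holds for $1\ll\Delta\ll n^{2\alpha}$.

\subsection{Finite bundles}

Consider the power-law family with $\alpha<2p$. Class $i$ holds on average $m_i=N\rho_0w_i$ fibers, and its Borel distribution extends to sizes of order $\eps_i^{-2}$. These two scales meet at the class $K$ and the size $\Delta_*$ given by
\be
K=(N\rho_0W\eps_0^2)^{1/(1+p+2\nu)},\qquad
\Delta_*=K^{2\nu}/\eps_0^2\propto N^{2\nu/(1+p+2\nu)} .
\label{scales}
\ee
Since $\nu\le p$, the last exponent is smaller than $2/3$. With $Z$ a standard normal variable, define
\be
{\cal M}(\zeta,u)=\int_0^u\big\langle(\zeta+Z/\sqrt t\,)_+\big\rangle\,dt,\qquad
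{\cal B}(\zeta,y)=\int_y^\infty\frac{e^{-\zeta^2t/2}}{\sqrt{2\pi t^3}}\,dt,
\ee
and set ${\cal M}=0$ for $u\le0$. Let $T(\Delta)$ be the number of avalanches of size at least $\Delta$ triggered in the weak classes. \emph{If $N,\Delta\to\infty$ with $\Delta/\Delta_*$ bounded above, then}
\be
\langle T(\Delta)\rangle\simeq K\,\Phi(\Delta/\Delta_*),\qquad
\Phi(y)=\int_0^\infty{\cal M}(v^{-\nu},v^{-1-p}-y)\,{\cal B}(v^{-\nu},y)\,dv .
\label{fss}
\ee
\emph{Moreover, $\langle T(\Delta)\rangle\simeq N\sum_{k\ge\Delta}d(k)$ throughout $1\ll\Delta\ll\Delta_*$.} The proof has four steps.

\emph{Step 1: comparison with Poisson processes.} Tag a fiber at $x\in S$, $x<x_*$, and let $M$ be the number of thresholds $\ge x$. Measure distances from $x$ in the unit $h=a(x)/(N\rho_0)$. Let $z_j$ and $z_j'$ be the distances to the $j$-th threshold below and above $x$. Comparing loads shows that the tagged fiber triggers an avalanche of size at least $\Delta$ exactly when
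\be
z_j>j\,\frac{N\rho_0\ell(x)}{M+j}\quad\text{for all }j,\qquad
z'_j\le j\,\frac{N\rho_0\ell(x)}{M-j}\quad\text{for }j<\Delta .
\label{exact}
\ee

Put $\eta=N^{-1/3}$. Draw the untagged thresholds from an infinite independent sequence. Let $\Pi^-\subset\Pi^+$ consist of its first $N^-$ and $N^+$ terms, where $N^-$ and $N^+-N^-$ are independent Poisson variables with means $N(1-\eta)$ and $2N\eta$. These are Poisson processes, and their restrictions to disjoint intervals are independent.

By the Chernoff and Dvoretzky--Kiefer--Wolfowitz inequalities, two properties hold outside an event of probability $Ce^{-cN^{1/3}}$. The sample lies between $\Pi^-$ and $\Pi^+$, and $|M/(N\rho_0\ell(x))-1|\le\eta$ for all $x\le x_*$. The exceptional event contributes $o(1)$ to $\langle T\rangle$, and we ignore it from now on. The fractions in Eq.~(\ref{exact}) are then $1+O(\eta)$ for $j\le N^{2/3}$, and the first is at most $1+C\eta$ for all $j$.

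For an upper bound we use $\Pi^-$ below $x$ and $\Pi^+$ above $x$, and keep only $j\le N^{2/3}$. For a lower bound we exchange the two processes and keep all $j$. After lengths are rescaled by $1+O(\eta)$, each bound is a product of a backward probability, of the event $\{t_j>j\}$, and a forward probability, of the event $\{t'_j\le j\text{ for }j<\Delta\}$. The processes have rate $a(x)+O(\eta)$ on the classes and zero on the gaps.

\emph{Step 2: a bound for each class.} Let $n_i$ be the contribution of class $i$ to $\langle T(\Delta)\rangle$. Suppose that $i\le CK$ and $1\ll\Delta\le N^{2/3}$. Then $\eta\ll\eps_i$ and $m_i\eps_i^2\ge c$.

Let $t$ be the distance from $x$ to the lower edge of its class, so that $t\ge cN\rho_0(x-\sigma_{2i-2})$. The backward probability is at most $\pi_a(\min(t,\lfloor N^{2/3}\rfloor))\le C\eps_i+t^{-1/2}$. Its integral over the class against $N\rho_0\,dx$ is at most $C(m_i\eps_i+\sqrt{m_i})\le Cm_i\eps_i$. Filling the gaps can only raise the forward probability, which is therefore at most $\Prob(B\ge\Delta)$. By Eq.~(\ref{borel}),
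\be
n_i\le C\,m_i\eps_i\,\Delta^{-1/2}\exp\big[-(1-o(1))\,\Delta\eps_i^2/2\big],
\label{classbound}
\ee
uniformly in $i\le CK$.

\emph{Step 3: the dominant classes.} Put $y=\Delta/\Delta_*$, $J=Ky^{1/(2\nu)}$ and $\omega=y^{-(1+p+2\nu)/(2\nu)}$. Then $J=(\eps_0^2\Delta)^{1/(2\nu)}\to\infty$, $J\le CK$ and $\omega\ge c$. Fix $\delta>0$ and let $i=vJ$ with $\delta\le v\le1/\delta$. Uniformly in this range,
\[
\eps_i\sqrt\Delta\simeq\zeta:=v^{-\nu},\qquad
m_i/\Delta\simeq\omega v^{-1-p},\qquad h\simeq1/(N\rho_0).
\]
In the unit $h$, the gaps on either side of the class have length $\bar g\asymp NJ^{-1-\alpha}$, and
\be
\bar g\,\eps_i\asymp\bar g/\sqrt\Delta\ge cNK^{-1-\alpha-\nu}\asymp K^{p+\nu-\alpha}.
\label{wide}
\ee
This is a positive power of $N$ precisely because $\alpha<2p$.

A backward violation beyond the lower gap requires $\sup[\Pi(t)-t]\ge\bar g$ for the homogeneous process obtained by cutting out this gap and filling the others. By Eqs.~(\ref{lundberg}) and (\ref{wide}), its probability is $o(\Delta^{-1/2})$. The backward probability thus lies between $\pi_a(t)-o(\Delta^{-1/2})$ and the upper bound of Step 2. Write $t=u\Delta$ and apply the central limit theorem to Eq.~(\ref{ballot}). Since $\eta\sqrt\Delta\to0$ and $N^{2/3}/\Delta\to\infty$, both bounds equal
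\[
\Delta^{-1/2}\big[\langle(\zeta+Z/\sqrt u)_+\rangle+o(1)\big],
\]
uniformly for $u$ bounded away from zero. For all $u$ they are at most $C\Delta^{-1/2}(1+u^{-1/2})$.

Next let $t'$ be the distance to the upper edge of the class. If $t'\ge\Delta$, the forward probability is $\Prob(B\ge\Delta)\simeq\Delta^{-1/2}{\cal B}(\zeta,1)$, by Eq.~(\ref{borel}). Suppose instead that $t'\le(1-\delta')\Delta$ for a fixed $\delta'>0$. The avalanche must then either find $\Delta-1$ points in the rest of the class or cross the upper gap, which needs at least $t'+\bar g-1$ points there. In both cases a Poisson variable of mean at most $t'\le\Delta$ exceeds its mean by at least $\min(\delta'\Delta,\bar g)-1$. By Eq.~(\ref{wide}) and the Chernoff bound, this has probability $o(\Delta^{-1/2})$. The intermediate values of $t'$ contribute $O(\sqrt{\delta'})$ to $n_i$.

We multiply the two probabilities, integrate with $N\rho_0\,dx\simeq\Delta\,du$, and let $\delta'\to0$. The result is
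\be
n_i={\cal M}(v^{-\nu},\omega v^{-1-p}-1)\,{\cal B}(v^{-\nu},1)+o(\omega).
\label{ni}
\ee

\emph{Step 4: the sum over classes.} By Eq.~(\ref{classbound}), a class with $v<\delta$ contributes at most $C\omega v^{-1-p-\nu}\exp(-cv^{-2\nu})\le C\omega$. Together these classes give at most $C\delta J\omega$. The avalanches triggered in classes with $v>1/\delta$ are disjoint, and all but at most one consist of fibers of these classes. They contribute at most $1+\Delta^{-1}\sum_{i>J/\delta}m_i\le1+C\delta^pJ\omega$.

We have ${\cal M}(\zeta,u)\le\zeta u+\sqrt u$ for $u\ge0$, ${\cal M}(\zeta,u)/u\to\zeta$ as $u\to\infty$, and ${\cal B}(\zeta,1)\le e^{-\zeta^2/2}$. After division by $\omega$, the main term of Eq.~(\ref{ni}) is therefore jointly continuous in $v>0$ and $\omega\in[c,\infty]$. It is bounded by the integrable function $v^{-1-p}(1+v^{-\nu})\exp(-v^{-2\nu}/2)$, and its integral over $v$ is bounded away from zero. Passing from the Riemann sum to the integral and letting $\delta\to0$, we obtain
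\be
\langle T(\Delta)\rangle\simeq J\int_0^\infty{\cal M}(v^{-\nu},\omega v^{-1-p}-1)\,{\cal B}(v^{-\nu},1)\,dv .
\label{sum}
\ee
Now ${\cal M}(\zeta\sqrt y,u/y)={\cal M}(\zeta,u)/\sqrt y$ and ${\cal B}(\zeta\sqrt y,1)=\sqrt y\,{\cal B}(\zeta,y)$. Taking $vy^{1/(2\nu)}$ as the integration variable turns Eq.~(\ref{sum}) into Eq.~(\ref{fss}).

If $y\to0$, then $\omega\to\infty$, and the right side of Eq.~(\ref{sum}) is asymptotic to
\[
\frac{J\omega}\nu\int_0^\infty\zeta^\theta{\cal B}(\zeta,1)\,d\zeta
=\frac{N\rho_0WA_\theta}{p\,\eps_0^\theta}\,\frac{\Delta^{-1-\theta/2}}{1+\theta/2}.
\]
By Eq.~(\ref{power}) this is asymptotic to $N\sum_{k\ge\Delta}d(k)$, which completes the proof.

\subsection{The largest avalanche}

By Eq.~(\ref{fss}), the mean number of avalanches that reach the cutoff is of order $K$, which diverges with $N$. The largest one exceeds $\Delta_*$ by a logarithmic factor. Let $\Delta_{\max}$ be the largest avalanche triggered in the weak classes. \emph{For $p>\alpha$,}
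\be
\frac{\Delta_{\max}}{\Delta_1}\to1\quad\text{\emph{in probability,}}\qquad
\Delta_1=\Delta_*\,(2\ln K)^{(1+p)/(1+p+2\alpha)} .
\label{largest}
\ee
For example, $\alpha=1$ and $p=2$ give $\xi=3$ and $\Delta_1\asymp N^{2/5}(\ln N)^{3/5}$.

For the proof, let $K_1$ be the integer part of $K(2\ln K)^{-1/(1+p+2\alpha)}$. Then $m_{K_1}\simeq\Delta_1$ and $\Delta_1\eps_{K_1}^2/2\simeq\ln K$. Fix $0<\delta<1/4$.

\emph{Upper bound.} Take $\Delta=\lceil(1+\delta)\Delta_1\rceil$. For $i<K_1$ put $z=K_1/i$. We have $\eps_i\ge\max(1,cz^\alpha)\,\eps_{K_1}$, so Eq.~(\ref{classbound}) gives
\[
n_i\le C\sqrt{\ln K}\;z^{1+p+\alpha}\,K^{-1-\delta/2-c\delta z^{2\alpha}}
\le C\sqrt{\ln K}\;K^{-1-\delta/2}.
\]
The sum over these classes tends to zero.

Consider next the classes $i\ge K_1$. They lie within a distance $s_1=x_*-\sigma_{2K_1-2}$ of $x_*$, and $\kappa_1=\sup_{s\le s_1}\lambda(s)/s\to0$ because $p>\alpha$. An avalanche triggered at $x_*-s$ can break a fiber above $x_*$ only if $[x_*-s,x_*)$ contains at least $Ms/x_*\ge N\rho_0s/2$ thresholds. Daniels' identity \cite{daniels} states that the empirical distribution function $\hat P$ of independent uniform variables satisfies $\Prob(\sup_u\hat P(u)/u\ge L)=1/L$ for $L\ge1$. Hence such an $s\le s_1$ exists with probability at most $2\kappa_1\to0$. We may therefore assume that these avalanches contain only weak fibers.

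The first $\Delta$ fibers of such an avalanche lie in a window of length $C\Delta/N=O(w_{K_1})$ above the trigger. Every weak class that meets the window, except possibly the last, is followed by a gap inside the window. Since $w_i/g_i\to0$, the weak classes occupy a length at most $(1+o(1))w_{K_1}$ of it. The mean number of weak fibers in the window is thus at most $(1+o(1))\Delta_1$. The probability of finding $\Delta-1$ of them is at most $e^{-c\Delta_1}$. This remains negligible after summation over the $N$ possible triggers.

\emph{Lower bound.} Take $\Delta=\lceil(1-3\delta)\Delta_1\rceil$. For a small fixed $\delta'$, all classes with $K_1\le i\le(1+\delta')K_1$ have $m_i\ge(1-\delta)\Delta_1$. In such a class, measure lengths in $(1-C\eta)$ times the unit $h$ of its lower edge. Then $\Pi^-$ has rate $a=1-(1+o(1))\eps_i$ on an interval of length $(1+o(1))m_i$. Call the class successful if one of its points is followed, inside the class, by points at distances $t_j\le j$ for all $j<\Delta$. By the second condition in Eq.~(\ref{exact}), a successful class contains $\Delta$ fibers of a single avalanche.

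Extend the process to the half-line and cut it into independent cycles, as for the busy periods of a queue with unit service time \cite{takacs}. Each cycle waits for a point and then runs for the further length $B$ of Eq.~(\ref{borel}), measured from that point. The mean cycle length is $1/a+1/(1-a)$.

For $k\le\sqrt\Delta$, the first point of cycle $k$ has mean position at most $C\sqrt\Delta/\eps_i=o(\Delta_1)$. It therefore lies before $\delta\Delta_1$ with probability at least $1/2$. If this cycle also has $B\ge\Delta$, the class is successful. These events are disjoint for different $k$, because $\Delta>\delta\Delta_1$. Summing Eq.~(\ref{borel}) over sizes from $\Delta$ to $(1+\delta)\Delta$, we find that the probability of success is at least
\[
\tfrac12\lfloor\sqrt\Delta\rfloor\,\Prob(B\ge\Delta)\ge c\,e^{-(1+\delta)\Delta I(a)}\ge cK^{-1+\delta}.
\]
There are $K^{1-o(1)}$ such classes, and they are independent under $\Pi^-$. At least one is successful with probability tending to one. This proves Eq.~(\ref{largest}).

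When $x_*<1/2$, the strongest class changes neither Eq.~(\ref{fss}) nor Eq.~(\ref{largest}). Let its thresholds be $x_1<\cdots<x_M$. Fiber $j+1$ can be a trigger only if $x_{j+1}-x_1>(1-x_*)j/M$. The left side is distributed as $x_*$ times the $j$-th smallest of $M$ uniform variables. Since $1-x_*>x_*$, the Chernoff bound makes this probability at most $e^{-cj}$. The class therefore triggers a bounded mean number of avalanches, and the number of its fibers that break before the final collapse is bounded in probability. In this case Eq.~(\ref{fss}) counts the avalanches of the whole bundle, and Eq.~(\ref{largest}) gives its largest precursor.

\section{Conclusions}

We have solved the GLS fiber bundle with uniform classes separated by any number of gaps. The results are as follows.

(i) The avalanche counts obey the law of large numbers (\ref{lln}) for every threshold distribution. The possible limits are exactly the mixtures (\ref{mixture}).

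(ii) For uniform classes, the $5/2$ law holds exactly when the support has a positive density just below $x_*$. The universality found for finite $n$ in Ref.~\cite{dd08} is the case in which this density equals one.

(iii) Infinitely many gaps produce every $\beta\ge1/2$, with $\gamma=\min(1,\beta)$ and $\xi=2+\max(1,\beta)/2$. With $n$ gaps, the exponents $\xi>5/2$ already govern the range $1\ll\Delta\ll n^{2\alpha}$.

(iv) In the power-law family, the condition $\alpha<2p$ that changes $\beta$ also leads to the scaling form (\ref{fss}), whose cutoff lies far below $N^{2/3}$. This happens even where $\xi$ is still $5/2$. For $p>\alpha$ the largest avalanche is asymptotically deterministic and is given by Eq.~(\ref{largest}).

We have not determined the cutoff for $\alpha\ge2p$ or the largest avalanche for $p\le\alpha$. For $x_*=1/2$, the finite-size results in (iv) cover the avalanches triggered in the weak classes, and not the $o(N)$ avalanches triggered above the mean failure point.

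\end{document}
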